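\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\mZ{{\mathbb Z}}
\def\ov{\overline}
\def\qaq{\quad\text{and}\quad}
\def\tm#1{\item[{\rm (#1)}]}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Maximal Cartesian decompositions]{Maximal Cartesian decompositions of arbitrary coherent configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Ponomarenko proved that a thick coherent configuration has only one maximal Cartesian decomposition, and that this decomposition can be computed efficiently. We treat both questions without the thickness assumption. The maximal Cartesian decompositions of an arbitrary coherent configuration are shown to form one orbit of an explicit group, and an exact formula for their number is obtained. This yields a necessary and sufficient condition for uniqueness. We also give a deterministic polynomial-time algorithm that decomposes any coherent configuration into indecomposable tensor factors, and a similar algorithm for direct products of permutation groups in product action.
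\end{abstract}

\maketitle

\section{Introduction}

The decompositions $G=G_1\times\cdots\times G_m$ of a finite group into indecomposable normal subgroups are well understood. By a theorem of Remak~\cite{R1911}, any two of them differ by a central automorphism. There is only one of them precisely when $|G_i/[G_i,G_i]|$ and $|Z(G_j)|$ are coprime for all $i\ne j$, see, e.g., \cite[Section~3]{JLVW}. Finally, one of them can be found in polynomial time \cite{KN2009,W2010}. The aim of this paper is to obtain equally complete results for tensor products of coherent configurations.\smallskip

Theorems of Krull--Schmidt type were proved for commutative coherent configurations in~\cite{FT1985} and for homogeneous ones in~\cite{Xu2013}. Chen and Ponomarenko~\cite{CP2021} studied the internal tensor decompositions of a coherent configuration, which they called Cartesian decompositions; those with indecomposable factors are the maximal ones (see Section~\ref{s:pre} for the definitions). For a {\it thick} configuration, i.e., one without irreflexive thin basis relations, they proved that the maximal Cartesian decomposition is unique and can be found in polynomial time \cite[Theorems~1.2 and~1.5]{CP2021}. Thickness is a serious restriction: it excludes, for instance, the configuration of every nontrivial regular group.\smallskip

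Our results are stated in terms of three groups attached to a coherent configuration $\cX$ on~$\Omega$. The group $U(\cX)$ consists of the permutations of~$\Omega$ whose graphs are unions of basis relations. Its abelian subgroup $Z(\cX)=U(\cX)\cap\Aut(\cX)$ plays the role of the center. The abelianization is replaced by $A(\cX)$, the largest abelian group whose regular configuration is a quotient of~$\cX$. In this section, all configurations have degree at least~$2$.

\begin{theorem}\label{t:unique}
Let $\cX=\cX_1\otimes\cdots\otimes\cX_m$, where the $\cX_i$ are indecomposable coherent configurations. The maximal Cartesian decomposition of $\cX$ is unique if and only if for all $i\ne j$ at least one of the following holds:
\begin{enumerate}
\tm{1} $\cX_j$ is thick,
\tm{2} $\cX_i$ is homogeneous, and $|A(\cX_i)|$ is coprime to $|Z(\cX_j)|$.
\end{enumerate}
\end{theorem}

A tensor product is thick exactly when all its factors are, so Theorem~\ref{t:unique} contains the uniqueness theorem of~\cite{CP2021}. It also gives a converse for one large class of configurations and a much weaker sufficient condition for another.

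\begin{corollary}\label{c:unique}
A coherent configuration with at least two inhomogeneous indecomposable factors has a unique maximal Cartesian decomposition if and only if it is thick. A homogeneous coherent configuration $\cX$ has a unique one whenever $|A(\cX)|$ and $|Z(\cX)|$ are coprime.
\end{corollary}

When uniqueness fails, all the decompositions can be obtained from any one of them. Call a permutation of $\Omega$ {\it central} if it has the form $\alpha\mapsto z_\alpha(\alpha)$, where $z_\alpha\in Z(\cX)$ and $z_\alpha^{-1}z^{}_\beta$ depends only on the basis relation containing $(\alpha,\beta)$. Central permutations and the elements of $U(\cX)$ are isomorphisms of $\cX$ onto itself.

\begin{theorem}\label{t:conj}
If $P$ and $Q$ are maximal Cartesian decompositions of a coherent configuration~$\cX$, then $Q=uc(P)$ for some $u\in U(\cX)$ and some central permutation~$c$.
\end{theorem}

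For homogeneous $\cX$, this can be regarded as a variant of the results of \cite{FT1985,Xu2013}. Theorem~\ref{t:conj} shows, in particular, that the data in the next statement do not depend on the chosen decomposition.

\begin{theorem}\label{t:count}
In the notation of Theorem~\ref{t:unique}, let $a_p$ be the number of discrete factors of prime degree~$p$, let $b_q$ be the number of regular abelian factors of prime power degree~$q$, and let $B=\bigoplus_q\mZ_q^{b_q}$. Then the number of maximal Cartesian decompositions of~$\cX$ equals
\begin{equation}\label{e:count}
\frac{|U(\cX)|}{\prod_p a_p!\,\prod_i|U(\cX_i)|}\ \cdot\
\frac{|\Aut(B)|}{\prod_q b_q!\,|\Aut(\mZ_q)|^{b_q}}\ \cdot\
\prod_{(i,j)}|\Hom(A(\cX_i),Z(\cX_j))|,
\end{equation}
where $(i,j)$ runs over the ordered pairs of distinct indices such that $\cX_i$ and $\cX_j$ are not both regular abelian.
\end{theorem}

Although this number can be exponential in the degree, the algorithmic result of~\cite{CP2021} holds with no restriction. All algorithms in this paper are deterministic.

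\begin{theorem}\label{t:alg}
Given an arbitrary coherent configuration of degree~$n$, one can find a maximal Cartesian decomposition of it, and the number of all such decompositions, in time polynomial in~$n$.
\end{theorem}

The method also applies to permutation groups. The decompositions in the next theorem differ both from the abstract ones of~\cite{W2010} and from the decompositions with disjoint supports of~\cite{CJ2020}.

\begin{theorem}\label{t:perm}
Given generators of a group $G\le\Sym(\Omega)$, one can find in polynomial time an identification $\Omega=\Omega_1\times\cdots\times\Omega_m$ and groups $G_i\le\Sym(\Omega_i)$ such that $G=G_1\times\cdots\times G_m$ acts coordinatewise and no $G_i$ has a nontrivial decomposition of this kind.
\end{theorem}

As in the algorithm of Kayal and Nezhmetdinov for groups~\cite{KN2009}, we first list the possible decompositions modulo a suitable center and then use linear algebra. Two further ingredients are needed. The first is a transversal of the fibers, equipped with coordinates, to which every decomposition can be adapted by an element of $U(\cX)$ (Theorem~\ref{t:frame}). Modulo the centers of the fibers, the adapted decompositions are then controlled by the Cartesian factorization of a single connected graph. The second is a version of Fitting's lemma for binary operations (Theorem~\ref{t:fitting}). It turns any solution of a certain linear system into a tensor decomposition, and is used for both Theorem~\ref{t:conj} and Theorem~\ref{t:alg}.\smallskip

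Section~\ref{s:pre} contains the definitions and the basic properties of the groups introduced above. The two ingredients are developed in Sections~\ref{s:cart} and~\ref{s:lift}. Theorems~\ref{t:unique}, \ref{t:conj}, and~\ref{t:count} are proved in Section~\ref{s:max}, and Theorems~\ref{t:alg} and~\ref{t:perm} in Section~\ref{s:alg}.

\section{Preliminaries}\label{s:pre}

The standard facts on coherent configurations used below can be found in~\cite{CP}.

\subsection{Coherent configurations}
Mappings act from the left. The kernel $\ker f$ of a mapping $f$ is the equivalence relation ``$f(\alpha)=f(\beta)$''. For binary relations $r,s$ on a nonempty finite set~$\Omega$, we write $s^*$ for the transpose and $r\cdot s$ for the composition. The diagonal of $\Delta\times\Delta$ is denoted by~$1_\Delta$.

Let $S$ be a partition of $\Omega^2$, and let $r(\alpha,\beta)$ be the class containing $(\alpha,\beta)$. The pair $\cX=(\Omega,S)$ is a {\it coherent configuration} of degree $|\Omega|$ if
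\begin{enumerate}
\tm{C1} every class meeting $1_\Omega$ is contained in $1_\Omega$,
\tm{C2} $S$ is closed under transposition,
\tm{C3} for $s,t\in S$, the number of points $\gamma$ with $r(\alpha,\gamma)=s$ and $r(\gamma,\beta)=t$ depends only on $s$, $t$, and $r(\alpha,\beta)$.
\end{enumerate}
The elements of $S$ are the {\it basis relations}, and the sets $\Delta$ with $1_\Delta\in S$ are the {\it fibers}. We denote by $\Delta(\alpha)$ the fiber containing~$\alpha$, and by $\cX_\Delta$ the restriction of $\cX$ to a union~$\Delta$ of fibers. A {\it transversal} is a set $O$ having exactly one point $o_\Delta$ in each fiber~$\Delta$.

Each basis relation lies in $\Delta\times\Gamma$ for some fibers $\Delta,\Gamma$; those that do so for given $\Delta,\Gamma$ form the set $S_{\Delta,\Gamma}$. For $s\in S_{\Delta,\Gamma}$, every point of $\Delta$ has the same number $n_s\ge1$ of $s$-neighbors. The relation $s$ is {\it thin} if $n_s=n_{s^*}=1$, i.e., if it is the graph of a bijection $\Delta\to\Gamma$. The composition of a thin relation and a basis relation, in either order, is a basis relation or is empty. In particular, the union of all thin relations is an equivalence relation~$\theta$, and $\cX$ is thick if and only if $\theta=1_\Omega$.

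We call $\cX$ {\it homogeneous} if it has one fiber, and {\it discrete} if its fibers are singletons. A finite abelian group is regarded as a coherent configuration whose basis relations are the graphs of the translations. Configurations isomorphic to these are called {\it regular abelian}.

\subsection{Tensor products and morphisms}
The {\it tensor product} of coherent configurations $\cX_i=(\Omega_i,S_i)$, $i=1,\ldots,m$, is the configuration on $\Omega_1\times\cdots\times\Omega_m$ with basis relations
$$
s_1\otimes\cdots\otimes s_m=\{(\alpha,\beta):\ (\alpha_i,\beta_i)\in s_i\text{ for all }i\},\qquad s_i\in S_i.
$$
Fibers, valencies, intersections, and compositions are computed in it componentwise. A configuration of degree at least $2$ is {\it indecomposable} if it is not isomorphic to a tensor product of two configurations of smaller degree.

Consider an isomorphism $\cX\cong\cX_1\otimes\cdots\otimes\cX_m$ with all degrees at least~$2$. The set $P$ of the kernels of the $m$ coordinate mappings is a {\it Cartesian decomposition} of~$\cX$; thus we take the correspondence of \cite[Theorem~1.1]{CP2021} as the definition. The set $P$ determines the coordinates and the {\it factors} $\cX_i$ up to renaming, and we use it to identify $\cX$ with the product. We call $P$ {\it maximal} if all its factors are indecomposable.

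A mapping $f$ between the point sets of two coherent configurations is a {\it morphism} if $r(f(\alpha),f(\beta))$ depends only on $r(\alpha,\beta)$. A morphism takes each fiber into a fiber. Constant mappings and compositions of morphisms are morphisms, and a mapping to a tensor product is a morphism if and only if its components are. A bijective morphism of $\cX$ to itself is an isomorphism, since its inverse is one of its powers. If $h$ is a morphism defined on $\cX_1\otimes\cX_2$, then
\begin{equation}\label{e:mor}
r(h(a,b),h(a,b'))\ \text{ depends only on }\Delta(a)\text{ and }r(b,b').
\end{equation}
We use this observation, and its counterpart with the arguments interchanged, many times.

\subsection{The groups $U$, $Z$, and $L$}
A permutation $u$ belongs to $U=U(\cX)$ if and only if $r(\alpha,u\alpha)$ is thin and depends only on $\Delta(\alpha)$. Hence an element of $U$ that fixes a point fixes its fiber pointwise. Moreover, for given $u,v\in U$,
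\begin{equation}\label{e:thin}
r(u\alpha,v\beta)\ \text{ depends only on }r(\alpha,\beta).
\end{equation}
In particular, $U$ consists of isomorphisms of~$\cX$. The group $\Aut(\cX)$ of permutations preserving each basis relation centralizes~$U$. Thus $Z=Z(\cX)$ lies in the center of~$U$.

For a fiber $\Delta$, put $Z_\Delta=Z(\cX_\Delta)$; this group is semiregular on~$\Delta$. The direct sum $L=L(\cX)$ of all the $Z_\Delta$ is abelian, and $Z\le L\le U$. We write $L$ additively and denote the image of $\alpha$ under $u\in L$ by $\alpha+u$. The $L$-orbit of $\alpha$ is denoted by $\ov\alpha$, and the set of all $L$-orbits by~$\ov\Omega$. Clearly, $|\ov\Omega|=1$ if and only if $\cX$ is regular abelian.

\begin{lemma}\label{l:center}
Let $\cX=\cX_1\otimes\cdots\otimes\cX_m$. Then $Z=\bigoplus_iZ(\cX_i)$ and $\ov\Omega=\prod_i\ov\Omega_i$. The group $L(\cX_i)$, acting on the $i$th coordinate, is contained in~$L$.
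\end{lemma}
\begin{proof}
The kernels of the coordinate mappings are unions of basis relations. Hence every automorphism of $\cX$ has the form $z=z_1\times\cdots\times z_m$ with $z_i\in\Aut(\cX_i)$. Since $r(\alpha,z\alpha)=\bigotimes_i r(\alpha_i,z_i\alpha_i)$, we have $z\in U$ if and only if $z_i\in U(\cX_i)$ for all~$i$. This proves the first statement. The others follow by applying it to each fiber.
\end{proof}

\subsection{The group $A$ and central permutations}
Fix a transversal~$O$. Let $A$ be the abelian group with generators $[\alpha]$, $\alpha\in\Omega$, and defining relations
$$
[o]=0\ \text{ for }o\in O,\qquad [\beta]-[\alpha]=[\delta]-[\gamma]\ \text{ whenever }r(\alpha,\beta)=r(\gamma,\delta).
$$
The morphisms from $\cX$ to a finite abelian group $B$ that vanish on $O$ are exactly the mappings $\alpha\mapsto f[\alpha]$ with $f\in\Hom(A,B)$.

\begin{lemma}\label{l:ab}
The mapping $\alpha\mapsto[\alpha]$ takes every fiber onto~$A$, and $A\cong A(\cX)$. If $\cX=\bigotimes_i\cX_i$ and $O=\prod_iO^i$, then $A=\bigoplus_iA(\cX_i)$ with $[\alpha]=\sum_i[\alpha_i]$.
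\end{lemma}
\begin{proof}
Let $\Gamma$ be a fiber. For $\alpha\in\Omega$, there is $\gamma\in\Gamma$ with $r(\alpha,\gamma)=r(o_{\Delta(\alpha)},o_\Gamma)$, and then $[\gamma]=[\alpha]$. For $\alpha,\beta\in\Gamma$, there is $\gamma\in\Gamma$ with $r(\beta,\gamma)=r(o_\Gamma,\alpha)$, and then $[\gamma]=[\alpha]+[\beta]$. So the image of $\Gamma$ is a finite set that is closed under addition and contains all the generators. Thus it equals~$A$, and $A$ is a quotient of~$\cX$. If an abelian group $B$ is a quotient of $\cX$ via a mapping~$\varphi$, then $\alpha\mapsto\varphi(\alpha)-\varphi(o_{\Delta(\alpha)})$ is a surjective morphism vanishing on~$O$. Hence $B$ is a homomorphic image of~$A$.

For the last statement it suffices to consider two factors. Let $\varphi$ be a morphism to an abelian group that vanishes on~$O$, and fix $(o_1,o_2)\in O$. Let $(a_0,b_0)\in O$ lie in the fiber of $(a,b)$. By~\eqref{e:mor},
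$$
\varphi(a,b)-\varphi(a,o_2)=\varphi(a_0,b)\qaq
\varphi(a_0,b)-\varphi(o_1,b)=\varphi(a_0,b_0)-\varphi(o_1,b_0)=0.
$$
Thus $\varphi(a,b)=\varphi(a,o_2)+\varphi(o_1,b)$. So $\varphi$ is uniquely a sum of morphisms defined on $\cX_1$ and $\cX_2$ and vanishing on $O^1$ and $O^2$, respectively. The statement follows from the universal property of~$A$.
\end{proof}

For $z\in Z$, the difference $[\alpha+z]-[\alpha]$ does not depend on $\alpha$, because $z$ is an automorphism. This defines a homomorphism
$$
\mu:Z\to A,\qquad [\alpha+z]=[\alpha]+\mu(z).
$$
For a tensor product, $\mu$ is the direct sum of the corresponding homomorphisms of the factors. If $\cX$ is an abelian group $B$ and $O=\{0\}$, then $A=Z=B$ and $\mu=\id$.

If $\varphi:\cX\to Z$ is a morphism, then so is $\alpha\mapsto\alpha+\varphi(\alpha)$. This follows from \eqref{e:thin} and the equality
\begin{equation}\label{e:shift}
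r(\alpha+z,\beta+z')=r(\alpha,\beta+(z'-z)),\qquad z,z'\in Z.
\end{equation}
The bijective morphisms of this form are the central permutations. For $\varphi\in\Hom(A,Z)$, put $c_\varphi(\alpha)=\alpha+\varphi[\alpha]$. Since $c_\varphi c_\psi=c_{\varphi+\psi+\varphi\mu\psi}$, the bijective mappings $c_\varphi$ form a group $C=C(\cX,O)$. It acts trivially on both $O$ and~$\ov\Omega$.

\begin{lemma}\label{l:C}
The mapping $\varphi\mapsto c_\varphi$ is injective, and $c_\varphi\in C$ if and only if $1+\varphi\mu\in\Aut(Z)$.
\end{lemma}
\begin{proof}
If $c_\varphi=c_\psi$, then $(\varphi-\psi)[\alpha]$ fixes $\Delta(\alpha)$ pointwise for all~$\alpha$. Every fiber maps onto~$A$, so $\varphi=\psi$. Next, $c_\varphi(\alpha+z)=c_\varphi(\alpha)+(1+\varphi\mu)(z)$. If $1+\varphi\mu$ is invertible, then $c_\varphi$ maps each $Z$-orbit onto itself. Otherwise, take $z\ne0$ in its kernel and a point $\alpha$ moved by~$z$; then $\alpha$ and $\alpha+z$ have the same image.
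\end{proof}

\section{Cartesian decompositions and frames}\label{s:cart}

\subsection{Splittings}
Following a standard device of universal algebra~\cite{CJT1964}, we encode an identification $\Omega=\Omega_1\times\Omega_2$ by the operation $d(\alpha,\beta)=(\alpha_1,\beta_2)$. Such operations are called {\it rectangular}. They are characterized by the identities
$$
d(\alpha,\alpha)=\alpha\qaq d(d(\alpha,\beta),\gamma)=d(\alpha,\gamma)=d(\alpha,d(\beta,\gamma)),
$$
and the coordinates of $\alpha$ can be recovered as $d(\alpha,o)$ and $d(o,\alpha)$ for any fixed point~$o$. We call $d$ {\it trivial} if $\Omega_1$ or $\Omega_2$ is a singleton. On a product $\prod_{k\in K}W_k$, we denote by $d_I$ the rectangular operation taking the coordinates in $I\subseteq K$ from the first argument and the other coordinates from the second.

A {\it splitting} of $\cX$ is a rectangular operation on $\Omega$ that is a morphism $\cX\otimes\cX\to\cX$.

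\begin{lemma}\label{l:split}
The rectangular operation on $\Omega=\Omega_1\times\Omega_2$ is a splitting of $\cX$ if and only if $\cX=\cX_1\otimes\cX_2$ for some coherent configurations $\cX_i$ on~$\Omega_i$.
\end{lemma}
\begin{proof}
Sufficiency is clear. Conversely, regard the equivalence relation on $\Omega^2$ with set of classes $S$ as a subset of $\Omega_1^4\times\Omega_2^4$. A splitting preserves this subset, which is therefore the product of its two projections. Hence $S=\{s_1\otimes s_2:\ s_i\in S_i\}$ for some partitions $S_i$ of~$\Omega_i^2$. Condition (C1) for $S$ implies it for $S_1$ and~$S_2$. Fix $t\in S_2$ contained in the diagonal. Conditions (C2) and (C3) for the relations $s\otimes t$, $s\in S_1$, give these conditions for~$S_1$. The same argument applies to~$S_2$.
\end{proof}

\begin{lemma}\label{l:cyclic}
Let $q>1$ be a prime power. Then $\mZ_q$ is a tensor factor of $\cX$ if and only if there are $z\in Z$ and $f\in\Hom(A,\mZ_q)$ with $qz=0$ and $f\mu(z)=1$. In this case,
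\begin{equation}\label{e:cyclic}
d(\alpha,\beta)=\alpha+(f[\beta]-f[\alpha])z
\end{equation}
is a splitting whose second factor is $\mZ_q$.
\end{lemma}
\begin{proof}
If $\mZ_q$ is a factor, with coordinate mapping $\varphi$, take for $z$ the translation by~$1$ in this coordinate and put $f[\alpha]=\varphi(\alpha)-\varphi(o_{\Delta(\alpha)})$. Conversely, the operation~\eqref{e:cyclic} satisfies $f[d(\alpha,\beta)]=f[\beta]$, which implies the rectangular identities. It is a morphism by \eqref{e:thin} and~\eqref{e:shift}. Its second factor is the restriction of $\cX$ to an orbit $\alpha+\langle z\rangle$, and this orbit has $q$ points.
\end{proof}

\subsection{Weights}
We need the following form of the Sabidussi--Vizing theorem, see \cite[Chapter~6]{HIK2011}. Let a finite connected graph be written as a Cartesian product of prime graphs with vertex sets $W_k$, $k\in K$. Then the rectangular operation of any representation of this graph as a Cartesian product of two graphs is one of the $d_I$, $I\subseteq K$. The prime factorization can be found in polynomial time~\cite{FHS1985}.

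A {\it weight} on $\Omega$ is a symmetric rational-valued function $w\ge1$ on $\Omega^2$ such that the pairs of weight~$1$ form an equivalence relation~$\kappa$. A rectangular operation {\it splits} $w$ if $w(\alpha,\beta)=w_1(\alpha_1,\beta_1)\,w_2(\alpha_2,\beta_2)$ for some weights $w_1,w_2$. It then induces a rectangular operation on $\Omega/\kappa=\Omega_1/\kappa_1\times\Omega_2/\kappa_2$. The next lemma is a version of the known factorization theorem for finite metric spaces, cf.~\cite{AF2000}.

\begin{lemma}\label{l:weight}
Given a weight $w$, one can find in polynomial time an identification $\Omega/\kappa=\prod_{k\in K}W_k$, with all $|W_k|>1$, such that every rectangular operation splitting $w$ induces one of the operations $d_I$ on~$\Omega/\kappa$.
\end{lemma}
\begin{proof}
For $x,y\in\Omega/\kappa$, let $w(x,y)$ be the minimum of $w$ on $x\times y$. It exceeds $1$ unless $x=y$. Join distinct $x,y$ by an edge if there is no $z\ne x,y$ with
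\begin{equation}\label{e:between}
w(x,z)\,w(z,y)\le w(x,y).
\end{equation}
This graph is connected, by induction on $w(x,y)$. It suffices to show that if $w$ is split into $w_1$ and $w_2$, then the graph is the Cartesian product of the graphs of $w_1$ and~$w_2$.

We have $w(x,y)=w_1(x_1,y_1)\,w_2(x_2,y_2)$. If $x$ and $y$ differ in both coordinates, then $z=(x_1,y_2)$ satisfies~\eqref{e:between}, so they are not adjacent. Let $x_2=y_2$ and $x_1\ne y_1$. Then \eqref{e:between} reads
$$
w_1(x_1,z_1)\,w_1(z_1,y_1)\,w_2(x_2,z_2)^2\le w_1(x_1,y_1).
$$
If it holds with $z_1\in\{x_1,y_1\}$, then $z_2=x_2$ and $z\in\{x,y\}$. Hence it has a solution $z\ne x,y$ if and only if $x_1$ and $y_1$ are not adjacent. The case $x_1=y_1$ is symmetric.
\end{proof}

\subsection{Frames}
\begin{definition}
A frame of $\cX$ is an injection $\iota:\prod_{k\in K}O_k\to\Omega$ whose image $O$ is a transversal. A decomposition $\cX=\cX_1\otimes\cdots\otimes\cX_m$ is adapted to $\iota$ if $K$ is a disjoint union of (possibly empty) sets $K_1,\ldots,K_m$ such that $\iota=\iota_1\times\cdots\times\iota_m$ for some mappings $\iota_i:\prod_{k\in K_i}O_k\to\Omega_i$.
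\end{definition}

In this situation, $\iota_i$ is a frame of $\cX_i$, and $O$ is the product of the images $O^i$ of the~$\iota_i$. Grouping the factors of an adapted decomposition gives an adapted one. We apply the word ``adapted'' to the corresponding splittings as well.

\begin{theorem}\label{t:frame}
One can find in polynomial time a frame $\iota$ of $\cX$ with the following property. Let $P$ be a maximal Cartesian decomposition with factors $\cX_1,\ldots,\cX_m$, of which $a_p$ are discrete of degree~$p$. Then the number of $u\in U$ for which $u^{-1}(P)$ is adapted to $\iota$ equals $\prod_pa_p!\,\prod_i|U(\cX_i)|$. In particular, such a $u$ exists.
\end{theorem}
\begin{proof}
Put $M=M(\cX)=\Omega/\theta$. For $x\in M$, let $F(x)$ be the set of fibers meeting~$x$. Since thin relations are bijections between fibers, any two of the sets $F(x)$ are equal or disjoint. Put
$$
g(x,y)=g_\cX(x,y)=|F(x)\cap F(y)|,
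$$
and let $\nu(\cX)$ be the greatest common divisor of the values of~$g$. For the decomposition~$P$, we have $M=\prod_iM(\cX_i)$ and $g(x,y)=\prod_ig_{\cX_i}(x_i,y_i)$, whence $\nu(\cX)=\prod_i\nu(\cX_i)$.

Suppose that a prime $p$ divides $\nu(\cX)$. Divide each set $F(x)$ into blocks $\{\Delta_1,\ldots,\Delta_p\}$, and choose thin bijections $t_a:\Delta_1\to\Delta_a$ in each block. Let $\Omega'$ be the union of the fibers $\Delta_1$. Then $(a,\alpha)\mapsto t_a(\alpha)$ is an isomorphism onto $\cX$ from the tensor product of a discrete configuration of degree $p$ and~$\cX_{\Omega'}$. Applying this to the indecomposable configurations $\cX_i$, we obtain
\begin{equation}\label{e:nu}
\nu(\cX_i)=\begin{cases}p&\text{if $\cX_i$ is discrete of (necessarily prime) degree $p$,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}

{\it Construction of the frame.} The function $w(\alpha,\beta)=n_sn_{s^*}$, where $s=r(\alpha,\beta)$, is a weight with $\kappa=\theta$, and every splitting of $\cX$ splits it. Lemma~\ref{l:weight} gives $M=\prod_{k\in H}M_k$ such that for every $P$ there is a partition of $H$ into possibly empty sets $H_i$ with $M(\cX_i)=\prod_{k\in H_i}M_k$.

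Call $I\subseteq H$ separating if $g$, regarded as a function on $\prod_kM_k^2$, is the product of a function of the coordinates in $I$ and a function of the other coordinates. The sets $H_i$ are separating. Fix a point $\omega$ with $g(\omega)\ne0$, put $g'=g/g(\omega)$, and let $\xi_I$ be the point agreeing with $\xi$ on $I$ and with $\omega$ elsewhere. If $I$ is separating, then
$$
g'(\xi_{I'})=g'(\xi_{I'\cap I})\,g'(\xi_{I'\setminus I})
$$
for all $\xi$ and all $I'\subseteq H$. Hence $g$ factors over the atoms of the Boolean algebra generated by the separating sets. Merging the coordinates in each atom, we may assume that
$$
g(x,y)=\nu(\cX)\prod_{k\in H}g_k(x_k,y_k),
$$
where the values of each $g_k$ are nonnegative integers with greatest common divisor~$1$. Then $g_{\cX_i}=\nu(\cX_i)\prod_{k\in H_i}g_k$.

The support of $g$ is an equivalence relation, and $g$ is constant on the square of each class. The same is therefore true for~$g_k$. Choose a system $R_k\subseteq M_k$ of representatives of the classes for $g_k$, and put
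$$
O_k=\{(x,a):\ x\in R_k,\ 1\le a\le g_k(x,x)\}.
$$
If $|R_k|=1$, then $g_k$ is constant and $|O_k|=1$. Let $K$ consist of $H$ and of one extra index $k$, with $|O_k|=p$, for each prime factor $p$ of $\nu(\cX)$ counted with multiplicity. By~\eqref{e:nu}, the prime $p$ occurs $a_p$ times. Let
$$
\pi:\prod_{k\in K}O_k\to R=\prod_{k\in H}R_k
$$
be the natural projection. The sets $F(x)$, $x\in R$, partition the set of fibers, and $|\pi^{-1}(x)|=g(x,x)=|F(x)|$. So there is a frame $\iota$ such that $\iota(\xi)$ lies in the class $\pi(\xi)$ for all~$\xi$. Call such frames standard, and take any of them. The construction does not involve $P$, and it takes polynomial time because $2^{|H|}\le|\Omega|$.\smallskip

{\it Counting.} The group $U$ acts on the standard frames. This action is regular: if $\iota'$ and $\iota''$ are standard, then the thin relations $r(\iota'(\xi),\iota''(\xi))$ make up the graph of the unique $u\in U$ with $u\iota'=\iota''$. Since $u^{-1}(P)$ is adapted to $\iota$ exactly when $P$ is adapted to $u\iota$, we have to count the standard frames $\iota'$ to which $P$ is adapted.

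Let $\iota'=\prod_i\iota'_i$ be such a frame, with corresponding sets $K_i$. If $k\in H_i$ and $|R_k|>1$, then a change of the $k$th coordinate of $\xi$ can change the $i$th component of $\pi(\xi)$, so $k\in K_i$. Indices with $|O_k|=1$ can be assigned to any factor. Thus we may take $K_i\cap H=H_i$. The number of fibers of $\cX_i$ equals both $\prod_{k\in K_i}|O_k|$ and $\nu(\cX_i)\prod_{k\in H_i}|O_k|$. By~\eqref{e:nu}, the sets $K_i$ therefore match the extra indices bijectively with the discrete factors of the same size. This matching is determined by $\iota'$, and there are $\prod_pa_p!$ possible matchings.

For a given matching, the only requirement is that each $\iota'_i$ be a frame of $\cX_i$ lying over the natural projection $\prod_{k\in K_i}O_k\to\prod_{k\in H_i}R_k$. As shown above for~$\cX$, such frames exist and are permuted regularly by $U(\cX_i)$.
\end{proof}

The following lemma explains the use of frames: the adapted splittings have a common refinement on~$\ov\Omega$.

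\begin{lemma}\label{l:bar}
Given a frame of $\cX$, one can find in polynomial time an identification $\ov\Omega=\prod_{k\in J}W_k$, with all $|W_k|>1$, such that every adapted splitting induces one of the operations $d_I$, $I\subseteq J$, on $\ov\Omega$.
\end{lemma}
\begin{proof}
Let $s\in S_{\Delta,\Gamma}$ and $x=r(o_\Delta,o_\Gamma)$. Denote by $T(s)$ the set of all $y\in S_{\Delta,\Delta}$ for which there is $y'\in S_{\Gamma,\Gamma}$ with
$$
(y\cdot x)\cap(x\cdot y')\ne\varnothing\qaq (y\cdot s)\cap(s\cdot y')\ne\varnothing.
$$
Note that $1_\Delta\in T(s)$. Let $\ell$ be the number of frame coordinates in which $o_\Delta$ and $o_\Gamma$ differ. For $(\alpha,\beta)\in s$, put
$$
w(\alpha,\beta)=2^\ell\, n_s\,n_{s^*}\,\frac{|S_{\Delta,\Delta}|}{|T(s)|}\,\frac{|S_{\Gamma,\Gamma}|}{|T(s^*)|}.
$$
Each factor is at least $1$. The first three equal $1$ exactly when $\Delta=\Gamma$ and $s$ is thin. In this case $x=1_\Delta$, and $T(s)$ consists of those $y$ with $y\cdot s=s\cdot y$. Thus $w(\alpha,\beta)=1$ if and only if $s$ is the graph of an element of $Z_\Delta$. So $w$ is a weight with $\Omega/\kappa=\ov\Omega$.

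For an adapted decomposition $\cX=\cX_1\otimes\cX_2$, the relation $x$ is the tensor product of the corresponding relations of the factors, because $O=O^1\times O^2$. Hence $|T(s_1\otimes s_2)|=|T(s_1)|\,|T(s_2)|$. The other terms of $w$ are obviously multiplicative. Thus every adapted splitting splits $w$, and Lemma~\ref{l:weight} applies.
\end{proof}

\section{Lifts and tensor products}\label{s:lift}

Fix a transversal $O$ of $\cX$ and a rectangular operation $\ov d$ on $\ov\Omega$, corresponding to an identification $\ov\Omega=W\times W'$. A {\it slab} is the preimage in $\Omega$ of a set $\{x\}\times W'$ or $W\times\{y\}$. For a slab $\Lambda$, put
$$
L_\Lambda=\{u\in L:\ r(\gamma+u,\delta+u)=r(\gamma,\delta)\text{ for all }\gamma,\delta\in\Lambda\}.
$$

\begin{definition}
A binary operation $d$ on $\Omega$ is a lift of $\ov d$ if
\begin{enumerate}
\tm{L1} $d(\alpha,\beta)$ lies in the orbit $\ov d(\ov\alpha,\ov\beta)$ for all $\alpha,\beta$,
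\tm{L2} $d(\alpha,\alpha)=\alpha$ for all $\alpha$, and $d(O\times O)\subseteq O$,
\tm{L3} $d$ is a morphism $\cX\otimes\cX\to\cX$,
\tm{L4} $d(\alpha+u,\beta+u)=d(\alpha,\beta)+u$ for all slabs $\Lambda$, all $\alpha,\beta\in\Lambda$, and all $u\in L_\Lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:islift}
A splitting $d$ with $d(O\times O)\subseteq O$ is a lift of the operation that it induces on~$\ov\Omega$.
\end{lemma}
\begin{proof}
Only (L4) needs proof. By Lemma~\ref{l:center}, a slab has the form $\Lambda=\Lambda_1\times\Lambda_2$ in the coordinates of~$d$. An element of $L_\Lambda$ preserves on $\Lambda$ the equality of first coordinates and the equality of second coordinates. So it acts on $\Lambda$ coordinatewise, which gives~(L4).
\end{proof}

A lift need not be rectangular, but it becomes so after iteration. Put
$$
d^{(1)}=d,\qquad d^{(k+1)}(\alpha,\beta)=d(d^{(k)}(\alpha,\beta),\beta),\qquad d^*=d^{(n!)},
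$$
where $n=|\Omega|$. The $n!$th power of any mapping of an $n$-element set to itself is idempotent. Hence $d^*(d^*(\alpha,\beta),\beta)=d^*(\alpha,\beta)$.

\begin{theorem}\label{t:fitting}
If $d$ is a lift of $\ov d$, then $d^*$ is a splitting of $\cX$ that induces~$\ov d$.
\end{theorem}
\begin{proof}
Each slab is closed under $d$ by (L1). It follows by induction that every $d^{(k)}$ is a lift of~$\ov d$. Replacing $d$ by $d^*$ and writing $\alpha\beta$ for $d(\alpha,\beta)$, we may assume that
\begin{equation}\label{e:idem}
(\alpha\beta)\beta=\alpha\beta\quad\text{for all }\alpha,\beta.
\end{equation}

{\bf Claim.} {\it Any lift satisfying \eqref{e:idem} also satisfies the identity $\eta(\alpha\beta)=\eta\beta$.}\smallskip

Fix $\alpha,\beta$ and put $\xi=\alpha\beta$. By (L1), the points $\eta\xi$ and $\eta\beta$ lie in the same $L$-orbit for every~$\eta$. Let $o$ and $o'$ be the points of $O$ in the fibers of $\beta$ and~$\xi$. If $\eta\in O$, then $\eta o$ and $\eta o'$ belong to $O$ and to the common fiber of $\eta\beta$ and $\eta\xi$, so $\eta o=\eta o'$. By~\eqref{e:mor}, this equality extends to all $\eta\in\Omega$. Using \eqref{e:mor} again, we get
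\begin{equation}\label{e:same}
r(\eta\xi,\eta'\xi)=r(\eta o',\eta'o')=r(\eta o,\eta'o)=r(\eta\beta,\eta'\beta)
\end{equation}
for all $\eta,\eta'$. For $\eta'=\eta\beta$, the right-hand side is reflexive by~\eqref{e:idem}, so $\eta\xi=(\eta\beta)\xi$. It therefore suffices to prove that $\gamma\xi=\gamma$ for all $\gamma$ in the set $\Omega\beta=\{\eta\beta:\ \eta\in\Omega\}$.

For such $\gamma$, the relation $r(\gamma,\gamma\xi)=r(\gamma\beta,\gamma\xi)$ is the graph of an element of $Z_{\Delta(\gamma)}$, and by \eqref{e:mor} it depends only on $\Delta(\gamma)$. Hence there is $u\in L$ such that
$$
\gamma\xi=\gamma+u\quad\text{for all }\gamma\in\Omega\beta.
$$
By~\eqref{e:same}, $r(\gamma+u,\gamma'+u)=r(\gamma,\gamma')$ for all $\gamma,\gamma'\in\Omega\beta$. By \eqref{e:thin} and the commutativity of~$L$, this equality extends to the union $\Lambda$ of the $L$-orbits meeting~$\Omega\beta$. The set $\Lambda$ is a slab, so $u\in L_\Lambda$. Furthermore, $\xi\in\Omega\beta$, whence $\xi+u=\xi\xi=\xi$. Now \eqref{e:idem} and (L4) give
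$$
\gamma+u=\gamma\xi=(\gamma\xi)\xi=(\gamma+u)(\xi+u)=\gamma\xi+u.
$$
Thus $\gamma=\gamma\xi$, and the claim is proved.\smallskip

Taking $\eta=\alpha$ in the claim, we obtain $\alpha(\alpha\beta)=\alpha\beta$. This is \eqref{e:idem} for the opposite operation $(\alpha,\beta)\mapsto\beta\alpha$, which is a lift of the opposite of~$\ov d$. The claim applied to it yields $(\beta\alpha)\eta=\beta\eta$. So $d$ is rectangular, and it is a splitting by~(L3).
\end{proof}

\section{The set of maximal Cartesian decompositions}\label{s:max}

\subsection{Adapted decompositions}
In this subsection, we fix a frame of $\cX$ with image~$O$, a point $o\in O$, and the coordinates $\ov\Omega=\prod_{k\in J}W_k$ of Lemma~\ref{l:bar}.

\begin{lemma}\label{l:transv}
Let $\cX=\cX_1\otimes\cX_2$ be an adapted decomposition, and let $h:\cX\to\cX_1$ be a morphism. Assume that $h(O)\subseteq O^1$, and that $h(a,o_2)=a$ and $h(a,b)\in\ov a$ for all $a,b$. Then the mapping $(a,b)\mapsto(h(a,b),b)$ belongs to~$C$.
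\end{lemma}
\begin{proof}
By~\eqref{e:mor}, the relation $r(a,h(a,b))=r(h(a,o_2),h(a,b))$ depends only on $\Delta(a)$ and~$b$. So $h(a,b)=a+\varphi(b)$ with $\varphi(b)\in L(\cX_1)$. If $b\in O^2$, then $\varphi(b)$ fixes $O^1$ pointwise, whence $\varphi(b)=0$. Next, the relation $r(h(a,b),h(a',b))$ does not change when $b$ is replaced by the point of $O^2$ in its fiber. It therefore equals $r(a,a')$, i.e., $\varphi(b)\in Z(\cX_1)$. Finally, $r(h(a,b),h(a,b'))$ is the graph of $\varphi(b')-\varphi(b)$ on $\Delta(a)$, so this difference depends only on $r(b,b')$. Thus $(a,b)\mapsto\varphi(b)$ is a morphism from $\cX$ to $Z(\cX_1)\le Z$ that vanishes on~$O$. The mapping in question is clearly bijective.
\end{proof}

Let $\cX_1$ be a factor of an adapted decomposition. We identify $\Omega_1$ with the set of points whose other coordinates are those of~$o$. The coordinate mapping then becomes a morphism $\rho$ of $\cX$ to itself with image $\Omega_1$, which we call the {\it projection} onto~$\cX_1$. It fixes $\Omega_1$ pointwise and maps $O$ into~$O$. By Lemma~\ref{l:bar}, there is a set $I(\rho)\subseteq J$ such that the mapping induced by $\rho$ on $\ov\Omega$ keeps the coordinates in $I(\rho)$ and replaces the others by those of~$\ov o$. In particular, $\ov\Omega_1=\prod_{k\in I(\rho)}W_k$. For the factors of one decomposition, these sets are disjoint and cover~$J$.

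\begin{lemma}\label{l:dich}
Let $\rho$ and $\sigma$ be the projections onto factors $\cX_1$ and $\cY$ of two adapted decompositions. If $\cX_1$ is indecomposable, then the restriction of $\rho\sigma$ to $\Omega_1$ is bijective or has a constant power.
\end{lemma}
\begin{proof}
Write $\cX=\cX_1\otimes\cX_2$, $I=I(\rho)$, and $I'=I(\sigma)$. Let $e$ be the splitting that takes the $\cY$-coordinate from the first argument and the other coordinates of that decomposition from the second. Put
$$
d(a,b)=\rho(e(a,b)),\qquad a,b\in\Omega_1.
$$
We claim that $d$ is a lift, for $\cX_1$ and $O^1$, of the operation $d_{I\cap I'}$ on~$\ov\Omega_1$. Conditions (L1)--(L3) are immediate.

To verify (L4), let $\Lambda\subseteq\Omega_1$ be a slab and $u\in L(\cX_1)_\Lambda$. The slab is defined by fixing the coordinates in $I\cap I'$ or in $I\setminus I'$. Fixing the coordinates in $I'$ or in $J\setminus I'$, respectively, we obtain a slab $\Lambda'$ for $e$ that contains $\Lambda$ and is contained in $\rho^{-1}(\Lambda)$. The permutation $u\times\id$ belongs to $L$ by Lemma~\ref{l:center}, and it preserves the basis relations on $\rho^{-1}(\Lambda)$. So it belongs to $L_{\Lambda'}$. Since it commutes with~$\rho$, condition (L4) for $d$ follows from that for $e$ (Lemma~\ref{l:islift}).

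By Theorem~\ref{t:fitting}, $d^*$ is a splitting of $\cX_1$, and hence is trivial. Thus the mapping $a\mapsto d^*(a,o)$ is the identity or a constant. It is a power of $a\mapsto d(a,o)=\rho\sigma(a)$.
\end{proof}

We can now follow the pattern of the classical exchange argument for groups.

\begin{theorem}\label{t:adapted}
The group $C$ is transitive on the maximal Cartesian decompositions adapted to the frame.
\end{theorem}
\begin{proof}
The group $C$ acts on these decompositions because it fixes $O$ pointwise. Let $P$ and $Q$ be two of them. We use induction on the degree, and may assume that $\cX$ is decomposable. Write $\cX=\cX_1\otimes\cX'$, where $\cX_1$ is a factor of $P$ and $\cX'$ is the product of the others. Let $\rho$ and $\rho'$ be the corresponding projections, and let $\sigma_1,\ldots,\sigma_l$ be the projections onto the factors of~$Q$.

We first show that some $\rho\sigma_j$ is bijective on~$\Omega_1$. If $I(\rho)\ne\varnothing$, choose $j$ with $I(\rho)\cap I(\sigma_j)\ne\varnothing$. Then no power of $\rho\sigma_j$ is constant on $\ov\Omega_1$, and Lemma~\ref{l:dich} applies. If $I(\rho)=\varnothing$, then $\cX_1$ is regular abelian and indecomposable, so it is a group $\mZ_q$ of prime power order, with zero~$o$. Send $(a_1,\ldots,a_l)\in\Omega_1^l$ to $\rho(\alpha)$, where $\alpha$ is the point with $\sigma_j(\alpha)=\sigma_j(a_j)$ for all~$j$. This is a morphism $\mZ_q^l\to\mZ_q$ preserving zero, and hence a homomorphism. Evaluating it on the diagonal, we see that the endomorphisms $\rho\sigma_j$ of $\mZ_q$ sum to the identity. So one of them is invertible.

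Put $\sigma=\sigma_j$ for this $j$. The mapping $\sigma\rho$ permutes the set $\sigma(\Omega_1)$, which has more than one point. By Lemma~\ref{l:dich} with the roles of $\rho$ and $\sigma$ interchanged, $\sigma\rho$ is bijective on $\sigma(\Omega)$. Passing to $\ov\Omega$, the two bijectivity statements give $I(\rho)\subseteq I(\sigma)$ and $I(\sigma)\subseteq I(\rho)$.

Choose $t\ge1$ such that $h=(\rho\sigma)^t$ is the identity on~$\Omega_1$. Then $h:\cX\to\cX_1$ maps $O$ into $O^1$ and induces the same mapping on $\ov\Omega$ as~$\rho$. Also, $\ker h=\ker\sigma$, because $\rho$ is injective on $\sigma(\Omega)$. Lemma~\ref{l:transv} gives $c\in C$ with $\rho c=h$, so that $c(\ker\sigma)=\ker\rho$. Replacing $Q$ by $c(Q)$, we may assume that $\ker\sigma=\ker\rho$. The sets $I(\sigma_i)$ are not affected, as $c$ acts trivially on~$\ov\Omega$.

Let $\sigma'$ be the projection onto the product of the remaining factors of~$Q$. Both $\sigma'$ and $\rho'$ are retractions onto the class of $\ker\rho$ containing~$o$, and $I(\sigma')=J\setminus I(\rho)=I(\rho')$. Apply Lemma~\ref{l:transv} to $\sigma':\cX\to\cX'$, with the two factors interchanged. It gives an element of $C$ that preserves $\ker\rho$ and takes $\ker\sigma'$ to $\ker\rho'$. So we may also assume that $\ker\sigma'=\ker\rho'$.

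Now $P$ and $Q$ are both obtained from $\cX=\cX_1\otimes\cX'$ by decomposing~$\cX'$. The two maximal decompositions of $\cX'$ are adapted to its induced frame, with image $O'$ say. By induction, some $c'\in C(\cX',O')$ takes one to the other. Then $\id\times c'\in C$ takes $Q$ to~$P$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:unique}, \ref{t:conj}, and~\ref{t:count}}
We use the frame provided by Theorem~\ref{t:frame}.

\begin{proof}[Proof of Theorem~\ref{t:conj}]
There are $u_1,u_2\in U$ such that $u_1^{-1}(P)$ and $u_2^{-1}(Q)$ are adapted. By Theorem~\ref{t:adapted}, $Q=u_2c_\varphi u_1^{-1}(P)$ for some $c_\varphi\in C$. Put $u=u_2u_1^{-1}$ and $c=u_1c_\varphi u_1^{-1}$. Since $U$ centralizes $Z$, we have $c(\alpha)=\alpha+\varphi[u_1^{-1}\alpha]$, so $c$ is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Let $N$ be the number of all maximal Cartesian decompositions, and $N_0$ the number of adapted ones. By Theorem~\ref{t:conj}, they all have the same factors up to isomorphism. Counting the pairs $(P,u)$ with $u^{-1}(P)$ adapted, we obtain from Theorem~\ref{t:frame} that
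$$
N\prod_pa_p!\,\prod_i|U(\cX_i)|=N_0\,|U|.
$$
It remains to show that $N_0$ is the product of the last two terms in~\eqref{e:count}. By Theorem~\ref{t:adapted}, $N_0$ is the index in $C$ of the stabilizer $C_P$ of an adapted maximal decomposition~$P$.

Number the factors of $P$ so that $\cX_1,\ldots,\cX_k$ are those that are not regular abelian. Let $\cX_0=B$ be the product of the others. For $0\le i\le k$, put $A_i=A(\cX_i)$ and $Z_i=Z(\cX_i)$. By Lemmas~\ref{l:center} and~\ref{l:ab}, an element $\varphi\in\Hom(A,Z)$ is a family of homomorphisms $\varphi_{ij}:A_i\to Z_j$. Also, $\mu=\mu_0+\cdots+\mu_k$, where $\mu_i:Z_i\to A_i$ is extended by zero to the other summands, and $\mu_0=\id_B$.

Let $i\ge1$. Then $\psi\mu_i$ is nilpotent for every $\psi\in\Hom(A_i,Z_i)$. Indeed, otherwise some power of it is a nonzero idempotent. Its image has a cyclic direct summand $\langle z\rangle\cong\mZ_q$ of prime power order, and the resulting projection of $Z_i$ onto $\langle z\rangle$ factors through~$\mu_i$. By Lemma~\ref{l:cyclic}, the indecomposable configuration $\cX_i$ is then $\mZ_q$, a contradiction.

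It follows that $\{\varphi\mu_i:\ \varphi\in\Hom(A,Z)\}$ is a nil left ideal of $\End(Z)$, and so lies in the Jacobson radical. Thus $1+\varphi\mu$ is invertible if and only if $1+\varphi\mu_0$ is, that is, if and only if $1+\varphi_{00}\in\Aut(B)$. By Lemma~\ref{l:C},
$$
|C|=|\Aut(B)|\prod_{(i,j)\ne(0,0)}|\Hom(A_i,Z_j)|.
$$

Let $c_\varphi\in C_P$. It acts trivially on $\ov\Omega=\ov\Omega_1\times\cdots\times\ov\Omega_k$, where all $|\ov\Omega_i|>1$. Hence it fixes the members of $P$ corresponding to $\cX_1,\ldots,\cX_k$ and permutes the others. So it acts coordinatewise on $B\times\Omega_1\times\cdots\times\Omega_k$. Considering points that differ from a point of $O$ in one coordinate, we see that its components are the mappings~$c_{\varphi_{ii}}$. By the injectivity in Lemma~\ref{l:C}, $\varphi_{ij}=0$ for $i\ne j$. Moreover, $1+\varphi_{00}$ permutes the given cyclic summands of~$B$. Conversely, every such $\varphi$ gives an element of~$C_P$. Therefore,
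$$
|C_P|=\prod_qb_q!\,|\Aut(\mZ_q)|^{b_q}\ \prod_{i=1}^k|\Hom(A_i,Z_i)|.
$$
Dividing, and expanding $A_0$ and $Z_0$ into their cyclic summands, we get the required value of~$N_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unique}]
If $\cX_j$ is thick, then $Z(\cX_j)$ is trivial. So the condition of the theorem is equivalent to the conjunction of the following two:
\begin{enumerate}
\tm{a} if $i\ne j$ and $\cX_i$ is inhomogeneous, then $\cX_j$ is thick,
\tm{b} if $i\ne j$, then $\Hom(A(\cX_i),Z(\cX_j))=0$.
\end{enumerate}

Suppose that (a) fails for $i,j$. An irreflexive thin relation of $\cX_j$ gives a nonidentity element $v\in U(\cX_j)$. Fix a fiber $\Delta$ of~$\cX_i$. Let $u$ apply $v$ to the $j$th coordinate of each point $\alpha$ with $\alpha_i\in\Delta$, and fix the other points. Then $u\in U$, and $u$ preserves the kernel of every coordinate except the $j$th, which it moves because $\Delta\ne\Omega_i$. So the decomposition is not unique.

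Suppose that (a) holds. Then all factors are homogeneous, or all are thick, or all but one are both homogeneous and thick. In each case $U=\prod_iU(\cX_i)$ and at most one factor is discrete, so the first term in \eqref{e:count} equals~$1$. The second term is the length of the $\Aut(B)$-orbit of the decomposition of $B$ into cyclic summands. It equals $1$ exactly when there is no nonzero homomorphism between distinct summands. Thus \eqref{e:count} equals $1$ if and only if (b) holds.
\end{proof}

Corollary~\ref{c:unique} follows at once from Theorem~\ref{t:unique} and Lemmas~\ref{l:center} and~\ref{l:ab}.

\section{Finding a maximal Cartesian decomposition}\label{s:alg}

A coherent configuration of degree $n$ is given by the list of its basis relations. A {\it linear system} is a list of conditions on an unknown element of a finite abelian group, each stating that its image under a given homomorphism lies in a given coset. The groups are given by generators and relations. Using the Smith normal form~\cite{KB1979}, one can in polynomial time decide whether a linear system has a solution, find one, and find generators of the solution group of a homogeneous system.

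The groups $Z_\Delta$ are found by inspecting the thin relations. The group $A$ has order at most $n$ and is found from its presentation.

\begin{lemma}\label{l:linear}
Given $O$ and a rectangular operation $\ov d$ on $\ov\Omega$, one can construct in polynomial time a linear system whose solutions are the lifts of~$\ov d$. Generators of $Z$ can also be found in polynomial time.
\end{lemma}
\begin{proof}
For fixed points $\gamma,\delta,\gamma',\delta'$, consider the condition
\begin{equation}\label{e:lin}
r(\gamma+x,\delta+y)=r(\gamma'+x',\delta'+y')
\end{equation}
on elements $x,y,x',y'$ of the groups $Z_\Delta$ of the respective fibers. It is unsatisfiable unless $r(\gamma,\delta)$ and $r(\gamma',\delta')$ lie in the same set $S_{\Delta,\Gamma}$. By~\eqref{e:thin}, the abelian group $Z_\Delta\oplus Z_\Gamma$, of order at most $n^2$, acts on this set. Condition \eqref{e:lin} says that $(x-x',y-y')$ takes $r(\gamma,\delta)$ to $r(\gamma',\delta')$. The elements doing so form a coset or the empty set, which can be listed. Thus \eqref{e:lin} is linear. In particular, $Z$ and the groups $L_\Lambda$ are solution groups of homogeneous systems.

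Choose any operation $d_0$ satisfying (L1). The operations satisfying (L1) are
$$
d(\alpha,\beta)=d_0(\alpha,\beta)+x_{\alpha,\beta},\qquad x_{\alpha,\beta}\in Z_{\Delta(d_0(\alpha,\beta))}.
$$
An $L$-orbit has at most one point in $O$, so (L2) either is unsatisfiable or prescribes the values of some unknowns. Condition (L3) is a list of at most $n^8$ conditions of the form~\eqref{e:lin}. It suffices to impose (L4) for generators $u$ of each $L_\Lambda$, and each instance prescribes the difference $x_{\alpha+u,\beta+u}-x_{\alpha,\beta}$.
\end{proof}

\centerline{\bf Algorithm A}\medskip

{\bf Input:} a coherent configuration $\cX$ of degree $n>1$.

{\bf Output:} a nontrivial splitting of $\cX$, or the answer ``indecomposable''.\medskip

\noindent{\bf Step 1.} Find the frame of Theorem~\ref{t:frame} and the coordinates $\ov\Omega=\prod_{k\in J}W_k$ of Lemma~\ref{l:bar}.\smallskip

\noindent{\bf Step 2.} For each $I$ with $\varnothing\ne I\subsetneq J$, solve the system of Lemma~\ref{l:linear} for $\ov d=d_I$. If a lift $d$ is found, output~$d^*$.\smallskip

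\noindent{\bf Step 3.} For each prime power $q$ with $1<q<n$, look for $z$ and $f$ as in Lemma~\ref{l:cyclic}. If they are found, output the operation~\eqref{e:cyclic}.\smallskip

\noindent{\bf Step 4.} Output ``indecomposable''.\medskip

\begin{lemma}\label{l:alg}
Algorithm A is correct and runs in time polynomial in $n$.
\end{lemma}
\begin{proof}
An output at Step~2 or~3 is a nontrivial splitting by Theorem~\ref{t:fitting} or Lemma~\ref{l:cyclic}, respectively. Conversely, let $\cX$ be decomposable. By Theorem~\ref{t:frame}, it has a nontrivial adapted splitting~$d$. By Lemmas~\ref{l:bar} and~\ref{l:islift}, $d$ is a lift of some~$d_I$. If $\varnothing\ne I\ne J$, then the algorithm stops at Step~2. Otherwise one of the two factors is regular abelian. Then $\cX$ has a factor $\mZ_q$ with $q<n$, and the algorithm stops no later than Step~3.

Since $2^{|J|}\le n$, at most $n$ systems are solved at Step~2; the same bound on an exhaustive search is used in~\cite{CP2021}. The operation $d^*$ is computed by repeated squaring. At Step~3, there are at most $n$ homomorphisms~$f$. The nonunits of $\mZ_q$ form a subgroup. Hence $f\mu$ takes a unit value on the group $\{z\in Z:\ qz=0\}$ if and only if it does so on one of its generators, and then a multiple of $f$ takes the value~$1$.
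\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Apply Algorithm~A to $\cX$. If it returns a splitting, construct the two factors (Lemma~\ref{l:split}) and treat them recursively. There are at most $\log_2n$ indecomposable factors, so the algorithm is called fewer than $2\log_2n$ times.

To evaluate \eqref{e:count}, compute the invariants of the abelian groups $A(\cX_i)$ and $Z(\cX_i)$. The orders of the groups $U$ are also easy to find. In the notation of the proof of Theorem~\ref{t:frame}, $|U(\cX)|$ is the product, over the distinct sets $F(x)$, of the numbers $k!\,(|x|/k)^k$, where $k=|F(x)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:perm}]
We use the standard polynomial-time algorithms for the center of a permutation group and for kernels and preimages under an induced action~\cite{S2003}. Let $\cX$ be the coherent configuration whose basis relations are the orbits of $G$ on~$\Omega^2$. Then $U$ is the centralizer of $G$ in $\Sym(\Omega)$, and the center $Z(G)$ is contained in~$Z$.

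Call a rectangular operation {\it good} if $G=G_1\times G_2$ in its coordinates. A good operation is a splitting of $\cX$, and $U$ permutes the good operations. By recursion, it suffices to find a nontrivial good operation or to decide that there is none. Consider the following condition on a binary operation~$d$:
\begin{enumerate}
\tm{L5} for each $g\in G$ there is $g'\in G$ such that for all $\alpha,\beta$,
$$
d(g\alpha,g\beta)=g\,d(\alpha,\beta)\qaq d(g\alpha,\beta)=g'd(\alpha,\beta).
$$
\end{enumerate}
For rectangular $d$, the first equality says that $g=g_1\times g_2$, and the second that $g'=g_1\times\id$. So a rectangular operation is good if and only if it satisfies~(L5). For arbitrary $d$, it suffices to check (L5) on generators of $G$, and by induction (L5) passes from $d$ to every~$d^{(k)}$.

Condition (L5) can be added to the system of Lemma~\ref{l:linear}. Indeed, $G$ preserves the fibers and commutes with~$L$. So the first equality reads
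$$
d_0(g\alpha,g\beta)+x_{g\alpha,g\beta}=g\,d_0(\alpha,\beta)+x_{\alpha,\beta},
$$
which is unsatisfiable or linear. In the second equality, $g'$ must induce on $\ov\Omega$ the mapping $y\mapsto\ov d(gy,y)$. If no element of $G$ does so, there is no solution. Otherwise $g'=vg_0$, where $g_0$ is one such element and $v$ is an unknown element of the kernel $V$ of $G$ on~$\ov\Omega$. On each orbit $y\in\ov\Omega$, the permutation $v$ commutes with a regular abelian group $Z_\Delta$, and so acts as an element $v_y$ of it. Thus $V$ is abelian and the mappings $v\mapsto v_y$ are homomorphisms. The second equality becomes
$$
d_0(g\alpha,\beta)+x_{g\alpha,\beta}=g_0\,d_0(\alpha,\beta)+x_{\alpha,\beta}+v_y,
$$
where $y$ is the orbit of $g_0\,d_0(\alpha,\beta)$. This is again unsatisfiable or linear.

Now run Algorithm~A with (L5) added at Step~2 and with $z$ restricted to $Z(G)$ at Step~3. An output at Step~2 is good by the above. At Step~3, the difference $k=f[g\alpha]-f[\alpha]$ does not depend on $\alpha$, because $g\in\Aut(\cX)$. Hence the operation \eqref{e:cyclic} satisfies (L5) with $g'(\alpha)=g\alpha-kz$, and is good.

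Conversely, if there is a nontrivial good operation, then by Theorem~\ref{t:frame} there is an adapted one. If it is nontrivial on $\ov\Omega$, then Step~2 succeeds. Otherwise, say, the second factor of $\cX$ is regular abelian. Then $G_2$, being a transitive group of automorphisms of this factor, is its group of translations. A cyclic direct factor of $G_2$ of prime power order provides $z\in Z(G)$ and $f$ for Step~3.
\end{proof}

\end{document}
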